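# The first three symbol entries of planar Feynman integrals with off-shell legs at all loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** The alphabets of Feynman integrals grow with the loop order, but the initial entries of their symbols are much more rigid. We determine the first three entries, modulo products, for planar integrals with massless propagators and any number of off-shell legs. The result holds at every loop order and every order in $\epsilon$. The third entry is always a one-loop letter, and all weight-three functions come from one-loop conformal integrals with at most six points. For four external masses, only 32 of the 68 letters of the two-loop double box can occur in the first three entries, no higher-loop letter can, and there are exactly 20 weight-three functions modulo products. The restriction fails at the fourth entry.

## 1 Introduction

Precision calculations in collider physics need multi-loop integrals with many scales, and the symbol [1] is the main tool for organizing those that are polylogarithmic. The alphabet usually has to be found anew for each family. Restrictions that hold at every loop order are therefore valuable, especially for the bootstrap.

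The known restrictions on the initial entries include the first-entry condition [2] and the Steinmann relations [3]. At two loops the weight-two functions were observed to be one-loop boxes and triangles [4], and He, Li and Yang conjectured an all-loop form of this statement [5]. He, Li, Ma, Wu, Yang and Zhang [6] derived the canonical differential equation of the double box with four external masses. They obtained 68 letters with 11 square roots, related them to dual conformal integrals, and found that the first two entries consist of five box functions and products of logarithms. Later computations reached more legs or more loops [7–9], each at a fixed loop order. On the mathematical side, Brown's principle of small graphs [10] shows that Feynman periods of bounded weight span a finite-dimensional space, but it does not list the weight-three functions.

In this paper we pass from two loops to all loops, from four legs to any number, and from two entries to three. Following the idea of [10], we first reduce the problem to graphs with at most six edges, now including dimensional and analytic regularization. Some of these graphs have two or three loops, and the two-loop ones are the source of the new square roots of [6]. The main step is to prove that they produce nothing new through weight three. What remains is a one-loop conformal integral, whose differential equations we solve at this weight. As in [6], the point at infinity is treated as one more dual point.

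Section 2 reviews the setting and states the result. Section 3 gives the reduction to one loop. Section 4 derives the symbols and compares them with [6], and section 5 is a summary. The appendix proves the cohomological statement used in section 3.

## 2 A review of parametric integrals, periods and symbol

### 2.1 The parametric representation

Let $\Gamma$ be a graph with boundary vertices $x_1,\dots,x_n$ and $L$ internal vertices $y_v$. We consider
$$I_\Gamma=\int\prod_v\frac{d^Dy_v}{\pi^{D/2}}\prod_{e=(vv')}\frac1{[(y_v-y_{v'})^2]^{\nu_e}},\qquad D=D_0-2\epsilon,\quad \nu_e\in\mathbb Z+\delta_e, \tag{2.1}$$
where $D_0$ is even and an end of an edge may be a boundary vertex. The analytic regulators $\delta_e$ may be set to zero whenever the integral allows it. Negative indices give numerators.

Every planar momentum-space integral has this form, with $\Gamma$ its dual graph. We never use the planarity of $\Gamma$ itself, so position-space integrals are covered too. The legs are off shell, and we take the $x_{ij}^2$ to be independent variables.

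A spanning forest is *rooted* if each tree contains exactly one boundary vertex. It is *linked* if one tree contains two boundary vertices $x_i,x_j$ and each other tree contains one. Put
$$U_\Gamma=\sum_{\text{rooted}}\ \prod_{e}\alpha_e,\qquad F_\Gamma=\sum_{\text{linked}}x_{ij}^2\prod_e\alpha_e ,$$
with products over the edges of the forest. Up to Gamma functions, $I_\Gamma$ equals $\int\alpha^{\nu}(U+F)^{-D/2}\,d\alpha/\alpha$ over the positive orthant [11].

Call an edge *external* if it joins two boundary vertices. Let $\Gamma^+$ be $\Gamma$ with one more external edge, joining two new boundary vertices at unit distance. If $z$ is its parameter, then
$$F_{\Gamma^+}=F_\Gamma+zU_\Gamma .$$
It is therefore enough to study the polynomials $F_\Gamma$ of all graphs.

### 2.2 Periods and the first entries

Let $G$ be a polynomial whose Newton polytope has dimension $d$. Let $X$ be the toric variety of this polytope, $\mathbb T$ its open torus, and $Y$ the hypersurface $G=0$. On $\mathbb T\setminus Y$, let $\mathcal L$ be the local system of polynomials in the logarithms of the torus coordinates and of $G/(\text{monomial})$. Each logarithm has Hodge weight two. Define
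$$H(G)=H^d(X\setminus Y,\,j_!\mathcal L),\qquad O(G)=H^d(\mathbb T\setminus Y,\,\mathcal L), \tag{2.2}$$
where $j_!$ is extension by zero from the torus. These are variations of mixed Hodge structure over an open set of kinematics [12], of finite rank in each weight.

The positive orthant is a cycle for $H(G)$. Let $\mathcal P_k(G)$ be the space of motivic (Hodge) periods [13] obtained by pairing this cycle with $W_{2k}H(G)$, with algebraic coefficients. Thus $k$ is the usual transcendental weight.

By partial integration, $I_\Gamma$ is a combination of convergent parametric integrals, with coefficients rational in the regulators [14]. Hence every Laurent coefficient of $I_\Gamma$ is a combination, with constant coefficients, of periods of $H(F_{\Gamma^+})$. As usual, its symbol is defined by the coaction on these periods. The left factors of the coaction are periods of the same object and the same cycle. Consequently, **the first $k$ entries of the symbol are symbols of elements of $\mathcal P_k(F_{\Gamma^+})$.** Symbols are taken modulo constants.

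### 2.3 One-loop letters and the main result

Add a point $\infty$ to the dual points, and set $c_{ab}=x_{ab}^2$, $c_{a\infty}=1$ and $c_{aa}=0$. For a subset $R$ of these $n+1$ points, put
$$G_R=\sum_{a<b\in R}c_{ab}\alpha_a\alpha_b,\qquad \Delta_R=\det(c_{ab})_{a,b\in R},$$
and let $\Delta_R^{ab}$ be the cofactors. The polynomial $G_R$ describes a one-loop conformal integral.

For four points $S=\{1,2,3,4\}$, let $p_1=c_{12}c_{34}$, $p_2=c_{13}c_{24}$, $p_3=c_{14}c_{23}$ and $r_S=\sqrt{\Delta_S}$. The box letters and the box symbol are
$$\ell^S_i=\frac{p_i-p_j-p_k+r_S}{p_i-p_j-p_k-r_S},\qquad \mathcal F_S=\sum_{i=1}^3p_i\otimes\ell_i^S , \tag{2.3}$$
where $\{i,j,k\}=\{1,2,3\}$. One has $\ell^S_1\ell^S_2\ell^S_3=1$. If $\infty\in S$, then $\mathcal F_S$ is the symbol of a three-mass triangle. For five points $T$ and six points $R$, define
$$\mu^T_{ab}=\frac{\Delta_T^{ab}+r_{T\setminus a}r_{T\setminus b}}{\Delta_T^{ab}-r_{T\setminus a}r_{T\setminus b}},\qquad 
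\rho^R_{ab}=\frac{\Delta_R^{ab}+r_{R\setminus ab}\sqrt{-\Delta_R}}{\Delta_R^{ab}-r_{R\setminus ab}\sqrt{-\Delta_R}} . \tag{2.4}$$

**Theorem 1.** *Let $\Gamma$ be any graph.*

*(a) Every element of $\mathcal P_3(F_\Gamma)$ is a combination of products, of total weight at most three, of constant periods, logarithms of the $x_{ij}^2$, and elements of $\mathcal P_3(G_R)$ with $|R|\le6$.*

*(b) The first three entries of any polylogarithmic Laurent coefficient of $I_\Gamma$ are integrable symbols of the form*
$$\sum_{|S|=4}\mathcal F_S\otimes f_S+\sum_iQ_i\otimes f_i . \tag{2.5}$$
*Here $Q_i$ is the symbol of a product of two logarithms of invariants, and $f_i$ is a monomial in invariants and box letters. Moreover,*
$$f_S=\lambda_S\prod_{T=S\cup\{o\}}\Big(\Delta_T^{-\kappa_{T,o}}\prod_{b\in S}(\mu^T_{ob})^{\kappa_{T,b}}\Big)\prod_{R=S\cup\{a,b\}}(\rho^R_{ab})^{\pm\kappa_R}, \tag{2.6}$$
*where the $\kappa$'s are constants and $\lambda_S$ is a monomial in the invariants, the $\ell_i^S$ and $r_S^2$. The signs are those of the hexagon symbol (4.1).*

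*(c) Modulo products, the symbols that occur for all graphs with $n$ boundary points span a space of dimension exactly*
$$3\binom{n+1}4+5\binom{n+1}5+\binom{n+1}6 . \tag{2.7}$$
*One-loop integrals with analytic regulators already span it.*

Part (a) also applies when $I_\Gamma$ is not polylogarithmic. The proofs of (a) and (b) remain valid on any subvariety of kinematics on which the $x_{ij}^2$ and the $\Delta_R$ with $4\le|R|\le6$ are not identically zero. This includes generic four-dimensional momenta.

## 3 Feynman integrals with off-shell legs at any loop order

This section proves Theorem 1(a). We call a graph *good* if (a) holds for it.

### 3.1 Reduction to six edges

For a face $\tau$ of the Newton polytope, let $G_\tau$ be the sum of the terms of $G$ on $\tau$. The following statement is proved in appendix A.

**Proposition 2.** *Let $d\geq1$. There are maps $H(G_\tau)\to H(G)$, for proper faces $\tau$, which preserve periods up to sign and have the following properties.*

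1. *Their images span the kernel of $H(G)\to O(G)$.*
2. *Let $\tau_0$ be a facet, and let $V$ be the union of $\mathbb T$ and the orbit of $\tau_0$, with $Y$ removed. The images with $\tau\ne\tau_0$ span the kernel of $H(G)\to H^d(V,j_!\mathcal L)$. The map $H(G_{\tau_0})\to H^d(V,j_!\mathcal L)$ is restriction to $O(G_{\tau_0})$ followed by the coboundary.*
3. *The weights of $O(G)$ are at least $d+1$. Its part of weight $d+1$ comes from $H^d(\mathbb T\setminus Y,\mathbb Q)$, and is a quotient of the lowest-weight part of $H^{BM}_{d-1}(Y\cap\mathbb T)(-d)$.*

Morphisms of mixed Hodge structures are strict. So if $W_6O(G)=0$, then $\mathcal P_3(G)$ is spanned by the spaces $\mathcal P_3(G_\tau)$ of the proper faces.

**Lemma 3.** *In each of the following cases, $\mathcal P_k(G)$ is expressed through $\mathcal P_k(G')$, constant periods and logarithms of invariants, without raising the total weight.*

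1. *$G'$ arises from $G$ by an invertible monomial change of variables, and by rescaling the variables and $G$ by powers of invariants.*
2. *$G=G'G_0$, where $G_0$ has constant coefficients and depends on other variables.*
3. *$G(\alpha_1,\alpha_2,\dots)=G'(\alpha_1+\alpha_2,\dots)$.*

*Proof.* In case 1 the geometry is unchanged, and the logarithms in $\mathcal L$ are shifted by logarithms of invariants.

In case 2 the toric variety is a product and $\mathcal L\subset\mathcal L'\boxtimes\mathcal L_0$. This gives a map $H(G)\to H(G')\otimes H(G_0)$ compatible with the positive cycles.

In case 3 put $\alpha_1=\beta/(1+t)$ and $\alpha_2=\beta t/(1+t)$. The functions $1/(1+t)$ and $t/(1+t)$ have no common zero on $\mathbb P^1\setminus\{-1\}$. The substitution therefore defines a morphism
$$(X'\setminus Y')\times(\mathbb P^1\setminus\{-1\})\to X\setminus Y .$$
It takes the boundary to the boundary and identifies the positive orthants. Pulling back gives $H(G)\to H(G')\otimes H(1+t)$, and the second factor is constant. ∎

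Next we describe the faces of $F_\Gamma$; compare [10, 15]. Choose generic numbers $\xi_i$ at the boundary vertices and put $\xi=0$ at the internal ones. Assign to an edge $vv'$ the vector $(e_v-e_{v'},\,\xi_v-\xi_{v'})$, where the $e_v$ are basis vectors for internal vertices and zero for boundary vertices. The linked forests are exactly the bases among these vectors, so they form a matroid.

A face is obtained by giving weights to the edges and keeping the heaviest bases. Let $E_1\subset E_2\subset\cdots$ be the sets of edges above the successive weight thresholds. By the greedy algorithm, the face polynomial is a product over the minors $E_j/E_{j-1}$. Only the first $E_j$ that connects two boundary vertices affects the coefficient $x_{ij}^2$. Thus, for non-constant weights,
$$(F_\Gamma)_\tau=F_{\Gamma'}\,G_0 , \tag{3.1}$$
where $\Gamma'$ is a minor with fewer edges and $G_0$ has unit coefficients.

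Let $\Gamma$ have $E$ edges, and suppose that all graphs with fewer edges are good. Then $\Gamma$ is good in each of the following cases.

- The Newton polytope has dimension less than $E-1$. Then $F_\Gamma$ itself has the form (3.1). This covers self-loops and univalent internal vertices.
- There is a multiple edge, or there are two external edges. After rescaling, Lemma 3(3) applies.
- There is a bivalent internal vertex. Lemma 3(3) applies after inverting the two edge parameters.
- $W_6O(F_\Gamma)=0$. By Proposition 2(3), this holds whenever $d=E-1\ge6$.

It remains to treat graphs with $E\le6$, no multiple edges, at most one external edge, and internal valences at least three.

Counting half-edges lists these graphs. For $L\ge4$, all edges would be internal, so $F=0$. For $L=3$, the internal vertices form a triangle and each has one edge to the boundary. For $L=2$, let the two vertices have $m_1$ and $m_2$ edges to the boundary. The possibilities are:

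| Graph | $(m_1,m_2)$ | Edge $y_1y_2$ | External edge | $E$ |
|---|---|---|---|---|
| kite $K$ | $(2,2)$ | yes | no | 5 |
| $K^+$ | $(2,2)$ | yes | yes | 6 |
| box-triangle $B$ | $(3,2)$ | yes | no | 6 |
| two triangles | $(3,3)$ | no | no | 6 |

Boundary points attached to different internal vertices may coincide.

### 3.2 Graphs equivalent to one-loop graphs

For $L=0$, $F_\Gamma$ is a monomial. For $L=1$ it is some $G_R$ after rescaling, with the external edge playing the role of $\infty$. These graphs are good.

For the three-loop graph, let $\alpha_a$ belong to the edge $y_ax_a$, and $\beta_a$ to the internal edge opposite $y_a$. Write a bar for an inverse. Dividing $F$ by the product of all parameters gives
$$\sum_{\rm cyc}x_{23}^2\,\bar\beta_2\bar\beta_3+(\bar\beta_1+\bar\beta_2+\bar\beta_3)\sum_{\rm cyc}x_{23}^2\,\bar\alpha_1 .$$
This is the polynomial of a one-loop triangle with three external edges, so the graph is good.

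For two loops, let $\alpha_i$ and $\beta_j$ belong to the boundary edges at $y_1$ and $y_2$, and $\gamma$ to the edge $y_1y_2$. Put
$$a=\sum\alpha_i,\quad b=\sum\beta_j,\quad Q=\sum_{i<i'}x_{ii'}^2\alpha_i\alpha_{i'},\quad q=\sum_{j<j'}x_{jj'}^2\beta_j\beta_{j'},\quad \Lambda=\sum x_{ij}^2\alpha_i\beta_j .$$
Then
$$U=ab+\gamma(a+b),\qquad F=(b+\gamma)Q+(a+\gamma)q+\gamma\Lambda . \tag{3.2}$$

For the kite, with points $1,2$ at $y_1$ and $3,4$ at $y_2$, set
$$\lambda^2=x_{12}^2/x_{34}^2,\qquad (w_1,w_2,w_3,w_4)=(\bar\alpha_2/\lambda,\ \bar\alpha_1/\lambda,\ \lambda\bar\beta_4,\ \lambda\bar\beta_3).$$
Substitution gives
$$\frac{F_K}{\alpha_1\alpha_2\beta_3\beta_4\gamma}=\sum_{i<j}x_{ij}^2w_iw_j+\sqrt{x_{12}^2x_{34}^2}\;\bar\gamma\sum_iw_i .$$
This is a one-loop polynomial with points $1,2,3,4,\infty$. Hence $K$ is good, and so is every graph with at most five edges.

### 3.3 Two-loop graphs with six edges

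Here $d=5$, and from now on $Y$ denotes the hypersurface inside the torus. For a variety $Z$, write
$$A_k(Z)=W_{-2k}H^{BM}_{2k}(Z,\mathbb Q),$$
ignoring Tate twists. By Proposition 2(3), $W_6O$ is a quotient of $A_2(Y)$.

These groups obey the same elementary rules as Chow groups [16]:

- For closed $Z'\subset Z$, the sequence $A_k(Z')\to A_k(Z)\to A_k(Z\setminus Z')\to0$ is exact.
- $A_k(Z\times\mathbb A^1)=A_{k-1}(Z)$.
- Principal divisors have zero class.

In particular, $A_k$ vanishes on open subsets of $\mathbb A^m$ when $k<m$.

As in [17], we use linearity in one variable. Suppose $Y=\{G_0+zG_1=0\}$, and let $Z=\{G_0=G_1=0\}$ in the remaining four-dimensional torus. The complement of $Z\times\mathbb G_m$ in $Y$ is open in $\mathbb A^4$. Hence
$$A_2(Y)\ \text{ is a quotient of }\ A_1(Z). \tag{3.3}$$

**Two triangles.** Here $F=bQ+aq$. Apply (3.3) with $z$ the relative scale of the $\beta$'s and the $\alpha$'s. Then $Z=\{bQ=aq=0\}\subset\mathbb G_m^2\times\mathbb G_m^2$. Each component is a point times $\mathbb G_m^2$, a product of two punctured lines, or a product of two punctured conics. All of these are open in $\mathbb A^2$. Thus $A_1(Z)=0$, and the graph is good.

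**The graph $K^+$.** Here the polynomial is $F+zU$, so $Z=\{U=F=0\}$. Set $\gamma=1$. The equation $U=0$ reads $(1+a)(1+b)=1$. The map
$$w=\big(\alpha_1,\ \alpha_2,\ (1+a)\beta_3,\ (1+a)\beta_4\big)$$
identifies this locus with an open subset of $\{\sum w_i=0\}\cong\mathbb A^3$. On it, (3.2) gives
$$(1+a)F=Q+(1+a)^2q+(1+a)\Lambda=\sum_{i<j}x_{ij}^2w_iw_j .$$
So $Z$ is open in the affine cone over a conic.

If the conic is singular, the cone is a union of planes. If it is smooth, the complement of one ruling is open in $\mathbb A^2$, and twice that ruling is a principal divisor. In both cases $A_1(Z)=0$, so $K^+$ is good.

At this point every graph with at most six edges is good, except possibly $B$.

**The box-triangle.** We do not claim that $A_2(Y)$ vanishes here. Instead we show that all its classes are supported on $U=0$:
$$A_2(Y\setminus\{U=0\})=0. \tag{3.4}$$
Note that $q=x_{45}^2\beta_4\beta_5$ has no zeros on the torus. We split $Y\setminus\{U=0\}$ into three pieces.

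*The piece $ab\neq0$.* Set $\gamma=1$. Let $\hat Q,\hat q,\hat\Lambda$ be the values of $Q,q,\Lambda$ at $\alpha/a$ and $\beta/b$. With $u=U/b$ and $v=U/a$, equation (3.2) becomes
$$\frac F{ab}=u\,\hat Q+v\,\hat q+(\hat\Lambda-\hat Q-\hat q).$$
The map $(a,b)\mapsto(u,v)$ is an open embedding, since $a/b=u/v$ and $a=u-u/v-1$. As $\hat q\ne0$, we can solve $F=0$ for $v$. So this piece is open in $\mathbb A^4$.

*The piece $b=0$.* Here $a\ne0$ and $F=aq+\gamma(Q+q+\Lambda)$. Since $aq\ne0$, the equation determines $\gamma$. This piece is open in $\mathbb A^3$.

*The piece $a=0$.* Here $b\ne0$ and $F=bQ+\gamma(Q+q+\Lambda)$. Where $Q\ne0$, we again get an open subset of $\mathbb A^3$. On $a=0$ the form $Q$ is a product of two linear forms $l_\pm$. The function $l_\pm/\alpha_1$ vanishes on this threefold exactly along $\{l_\pm=0,\ q+\Lambda=0\}$. That surface is empty or irreducible, because $q+\Lambda=0$ determines the scale of $\alpha$. A multiple of it is therefore principal, and its class is zero.

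Each piece has $A_2=0$, which proves (3.4).

Now take $\xi\in W_6H(F_B)$. The polytope of $F_B$ is the facet $z=0$ of the polytope of $F_{B^+}=F+zU$. The image $\xi^+\in W_6H(F_{B^+})$ has the same period up to sign. We apply Proposition 2(2) with
$$V=(\mathbb T\times\mathbb A^1)\setminus\{F+zU=0\}.$$

By Proposition 2(3), the image of $\xi$ in $O(F_B)$ comes from a class $\zeta\in W_6H^5(\mathbb T\setminus Y,\mathbb Q)$. This class is determined by its residue in $H^6_Y(\mathbb T)$, because $H^5(\mathbb T)$ has weight ten. By (3.4), the residue comes from $H^6_Z(\mathbb T)$, where $Z=\{U=F=0\}$.

The product $Z\times\mathbb A^1$ lies in $\{F+zU=0\}$, so the residue extends to that hypersurface. Since $H^6(\mathbb T\times\mathbb A^1)=0$, the extended residue comes from a class in $W_6H^5(V,\mathbb Q)$. That class restricts to $\zeta$ at $z=0$. Hence the coboundary of $\zeta$ vanishes, and $\xi^+$ comes from the other proper faces of $B^+$.

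By (3.1), each of those faces gives a graph with at most five edges, or a six-edge graph with an external edge. All such graphs are good. Therefore $B$ is good, and induction on $E$ proves Theorem 1(a). ∎

## 4 The symbology from one-loop conformal integrals

### 4.1 Differential equations

Let $G=G_R$ with $|R|\le6$, and treat all the $c_{ab}$ as independent. The proper faces of its Newton polytope are polytopes of subsets of $R$, or simplices. On a simplex all coefficients can be scaled to one, so it contributes only constants and logarithms.

Where the principal minors of $c$ of size at least two are non-zero, the hypersurface is transverse to every torus orbit, and $H(G)$ is a smooth variation. By Proposition 2 and its proof, $H(G)$ is built from the cohomology of smooth quadrics. It is therefore mixed Tate, and the monodromy on its graded pieces only flips the signs of the square roots in (2.3) and (2.4). Its letters are units on the corresponding cover of this open set.

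For $|R|=6$, the group $A_2(Y)$ is spanned by the difference of the two families of planes on the quadric. This class is the residue of $d^5\alpha/G^3$, whose integral converges and is the six-dimensional hexagon. So $\mathcal P_3(G)$ is spanned by this integral and the contributions of proper faces. The hexagon symbol is known [18, 19] to be proportional to
$$\sum_{a<b}\pm\,\mathcal F_{R\setminus ab}\otimes\rho^R_{ab}, \tag{4.1}$$
with signs fixed by the choice of roots. It has the form (2.5), so we may now assume $|R|\le5$.

It is convenient to use the dual periods. By Poincaré duality, a flat section $\gamma$ of $H(G)$ is a twisted cycle in $\mathbb T$ with boundary on $Y$. Put
$$g=\int_\gamma\prod_a\alpha_a^{\varepsilon_a}\,G^{-s}\,\frac{d\alpha}{\alpha},\qquad 2s=\sum_a\varepsilon_a . \tag{4.2}$$
The $\varepsilon_a$ are formal parameters dual to the logarithms in $\mathcal L$, and each lowers the weight of $\gamma$ by two.

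The integrand spans the one-dimensional Hodge subspace $F^0H(G)^\vee$. Thus, for $\gamma\in W_{2k}$, the function $g$ is an entry of the inverse period matrix. Up to sign, its symbol is the reverse of the symbol of the corresponding element of $\mathcal P_k(G)$. We say that $g$ has weight $k$. If $\gamma$ comes from a face, then $g$ is a function (4.2) of that face.

Write $\partial_{ab}=\partial/\partial c_{ab}$ and $\theta_{ab}=c_{ab}\partial_{ab}$. The function $g$ obeys the usual GKZ equations [20]. First, the derivative
$$g_{a_1a_2\cdots a_{2m}}=\partial_{a_1a_2}\cdots\partial_{a_{2m-1}a_{2m}}g$$
depends only on the multiset of indices. Second, rescaling $\alpha_b$ gives $\sum_e\theta_{be}g=-g^b$, where $g^b$ is the function of weight $k-1$ attached to $\varepsilon_b\gamma$. Differentiating this relation gives
$$\sum_ec_{be}\,g_{Ibe}=-n_b(I)\,g_I-(g^b)_I , \tag{4.3}$$
where $n_b(I)$ counts the occurrences of $b$ in the multiset $I$.

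These equations determine every second derivative from the $g_S$ with $|S|=4$ and the first derivatives of the $g^b$. Indeed, for distinct $a,b,f$,
$$\theta_{ab}\theta_{af}\,g+\theta_{bf}\theta_{af}\,g=-\theta_{af}\,g^b-\sum_{e\notin\{a,b,f\}}c_{be}c_{af}\,g_{abfe}. \tag{4.4}$$
The three equations (4.4) for a triple $\{a,b,f\}$ fix its three mixed derivatives. Then $\sum_e\theta_{be}\theta_{ab}g=-\theta_{ab}g^b$ fixes $\theta_{ab}^2g$. All these linear equations have constant coefficients on the left.

### 4.2 The first two entries

By Proposition 2, weight one comes from faces of dimension at most one. So $g$ is linear in the $\log c_{ab}$.

Weight two comes from faces of dimension at most three. Apart from simplices, these have $R=S$ with $|S|=4$. Apply (4.3) with $I$ obtained from $S$ by adding $a$ and removing $b$. The last term vanishes because $g^b$ has weight one, and we get
$$\sum_ec_{be}\,g_{Sae}=-\delta_{ab}\,g_S .$$
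Hence $\partial_{ae}g_S=-(c^{-1})_{ae}\,g_S$, and so $g_S\propto1/r_S$.

The function with reversed symbol $\mathcal F_S$ is invariant under rescalings of the points, and (2.3) gives $g_S=2/r_S$ for it. Subtracting a multiple of it and using (4.4) leaves a quadratic polynomial in logarithms. The weight-two symbols are therefore spanned by the $\mathcal F_S$ and by products of logarithms. Products $\log c_{ab}\log c_{ef}$ with four distinct indices do not occur for $G_R$.

### 4.3 The third entry

Let $g$ have weight three. By section 4.2, the associated symbol has the form (2.5), with $f_S$ and $f_i$ still to be determined. Taking two derivatives of $g$ gives
$$g_S=\frac2{r_S}\,(\log f_S+\text{const}). \tag{4.5}$$

Insert this into (4.4). The terms containing $\log f_S$ solve the same linear equations as the second derivatives of the box function, so they reproduce $\mathcal F_S\otimes f_S$. The remaining terms are constant combinations of the $\theta_{af}g^b$. These are logarithms of invariants and box letters, which proves the assertion about the $f_i$.

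Now let $R=T$ have five points, and abbreviate $r_b=r_{T\setminus b}$. Since $g^b$ has weight two, $(g^b)_{T\setminus b}=4\kappa_b/r_b$ for a constant $\kappa_b$. Equation (4.3) with $I=T\setminus b$ reads
$$\sum_ac_{ba}\,g_{Ta}=-\frac{4\kappa_b}{r_b}.$$
For $o\ne a$ we have $g_{Ta}=\partial_{oa}g_{T\setminus o}$, and $r_o$ does not depend on $c_{oa}$. So (4.5) gives
$$\partial_{oa}\log f_{T\setminus o}=-2\sum_b(c^{-1})_{ab}\,\kappa_b\,\frac{r_o}{r_b}. \tag{4.6}$$

Using $\Delta_T^{ab}=\Delta_T(c^{-1})_{ab}$, $\Delta_T^{bb}=r_b^2$ and $\partial c^{-1}=-c^{-1}(\partial c)c^{-1}$, one finds
$$\partial_{oa}\log\Delta_T=2(c^{-1})_{ao},\qquad \partial_{oa}\log\mu^T_{ob}=-2(c^{-1})_{ab}\frac{r_o}{r_b}.$$
Hence (4.6) integrates to
$$f_{T\setminus o}=\lambda\;\Delta_T^{-\kappa_o}\prod_{b\ne o}(\mu^T_{ob})^{\kappa_b}, \tag{4.7}$$
where $\lambda$ depends only on the four points $S=T\setminus o$. For $|R|=4$ we simply put $\lambda=f_S$.

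It remains to identify $\lambda$. It is a unit on the cover described in section 4.1. This holds for the $\mu$'s as well, since Jacobi's identity gives
$$(\Delta_T^{ab})^2-r_a^2r_b^2=-\Delta_T\,\Delta_{T\setminus ab},$$
and $\Delta_{T\setminus ab}$ is a monomial. As $\lambda$ is independent of $o$, it involves no root other than $r_S$. Its zeros and poles lie over $c_{ab}=0$ or $r_S=0$.

Write $p_1/p_3=z\bar z$ and $p_2/p_3=(1-z)(1-\bar z)$. The units in question are generated by the $c_{ab}$ and by $z,\ \bar z,\ 1-z,\ 1-\bar z,\ z-\bar z$. Up to powers, this is the group generated by the $c_{ab}$, the $\ell_i^S$ and $r_S^2$.

Finally, the symbol of the product of a box with a logarithm of an invariant also has the form (2.5). Together with Theorem 1(a) and (4.1), this proves Theorem 1(b). ∎

### 4.4 Counting the functions

Modulo monomials in the invariants, (2.6) has three free exponents for each set $S$, five for each $T$ and one for each $R$. Suppose that all of them vanish. We show that the symbol is then a sum of products.

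Subtracting products of boxes and logarithms, we may assume that every $f_S=1$. Fix $S$, and put $u=z\bar z$ and $v=(1-z)(1-\bar z)$. The part of the symbol that is odd in $r_S$ is separately integrable, and it has the form
$$M\otimes\frac{1-z}{1-\bar z}+M'\otimes\frac z{\bar z},$$
with $M$ and $M'$ symmetric tensors in the invariants.

An integrable weight-two symbol with these two last letters, and with invariants in its first entry, is a multiple of
$$u\otimes\frac{1-z}{1-\bar z}-v\otimes\frac z{\bar z}.$$
Indeed, its first entries must be monomials in $u$ and $v$, and the four possible two-forms satisfy exactly one linear relation. Therefore $M=w\otimes u$ and $M'=-w\otimes v$ for some $w$. Symmetry makes $w$ proportional to both $u$ and $v$, so $w=0$.

Only invariants now remain in the symbol, and integrability makes it a sum of products of logarithms. Hence (2.7) is an upper bound.

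The bound is attained by known one-loop functions.

- The hexagon (4.1) has $\kappa_R\ne0$. If $\infty\in R$, it is the six-dimensional pentagon.
- The order-$\epsilon$ term of the box in $4-2\epsilon$ dimensions contains $\mathcal F_S\otimes\Delta_{S\cup\infty}$ with non-zero coefficient [21]. It is odd in $r_S$ only, so $\kappa_{T,b}=0$ for $b\neq\infty$. A conformal map moves $\infty$ to any other point $o$, and gives a pentagon with $\nu_o=-2\epsilon$. This produces five functions for each $T$.
- The order-$\epsilon$ term of the three-mass triangle contains $\mathcal F_S\otimes r_S^2$ [22].
- The two-dimensional triangle with regulated indices is the single-valued Gauss hypergeometric function [23]. Modulo products, its weight-three coefficients give $\mathrm{Li}_3(z)+\mathrm{Li}_3(\bar z)$ and $\mathrm{Li}_3(1-z)+\mathrm{Li}_3(1-\bar z)$.

Conformal maps extend the last two items to every $S$. The listed functions are independent modulo products. The first three kinds are detected in turn by the letters $\rho$, $\Delta_T$ and $r_S^2$. The trilogarithms are independent of each other and involve none of these letters. This proves Theorem 1(c). ∎

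### 4.5 Comparison with the two-loop four-mass integrals

For $n=4$ there are five points, including $\infty$. In the notation of [6], the five $r_S$ are $r_1,\dots,r_5$, and $\Delta_T=-2W_{18}$. The cofactors $\Delta_T^{ab}$ are, up to sign, the polynomials in the ten letters of [6] that involve two of these roots. For example, the two triangles that share the invariant $s$ give
$$2s(m_1^2+m_4^2-t)-(s+m_1^2-m_2^2)(s+m_4^2-m_3^2)=f_{35}.$$
Theorem 1 then has the following consequence.

**Corollary 4.** *For planar integrals with massless propagators and four off-shell legs, at any loop order and any order in $\epsilon$, the first three entries involve only the following 32 letters. Modulo products there are exactly 20 weight-three functions.*

| Type | Letters of [6] | Number |
|---|---|---|
| invariants | $W_1,\dots,W_6$ | 6 |
| $r_S^2$ | $W_7,\dots,W_{10},W_{13}$ | 5 |
| $\Delta_T$ | $W_{18}$ | 1 |
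| box letters | $W_{21},\dots,W_{30}$ | 10 |
| $\mu_{ab}$ | $W_{35},W_{36},W_{38},W_{40},W_{42},W_{46},W_{51},W_{54},W_{59},W_{62}$ | 10 |

The other 36 letters of [6] are those involving $r_6,\dots,r_{11}$ or their squares. Neither they nor any new letter of a higher-loop family can appear before the fourth entry.

This agrees with the two-loop data. The six integrals normalized by these roots are $I_5,\dots,I_8$, $I_{17}$ and $I_{32}$, and ref. [6] reports that their symbols vanish through weight three. At weight four their last entries contain the roots $r_6,\dots,r_{11}$. The restriction to one-loop letters therefore cannot be extended to the fourth entry.

## 5 Summary and Outlook

We have shown that the first three symbol entries of planar integrals with massless propagators and off-shell legs are governed by one-loop conformal integrals, at all loop orders. The allowed symbols have the form (2.5)–(2.6), and their number modulo products is (2.7). This gives a starting space for bootstrap computations which does not depend on the integral family, and which can be combined with the Steinmann relations.

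The theorem does not cover light-like legs, for which the linked forests no longer form a matroid, or non-planar graphs in momentum space. It also does not decide which products occur. Proposition 2 reduces the fourth entry to graphs with at most eight edges. It would be interesting to learn whether the two-loop letters of [6] and their cyclic images suffice there.

## A Proof of Proposition 2

Choose a smooth projective toric resolution $\pi:\widetilde X\to X$, and put $X^\circ=\widetilde X\setminus\pi^{-1}Y$. Replacing $X\setminus Y$ by $X^\circ$ does not change $H(G)$, since $\pi$ is proper and is an isomorphism over $\mathbb T$.

Each orbit $\omega$ of $\widetilde X$ is a torus bundle, of some relative dimension $r$, over the orbit of a face $\tau$. Let $j_\omega$ be the inclusion of $\omega\cap X^\circ$. Let $\mathcal L_\omega$ be the local system of polynomials in the logarithms of the characters of $\omega$ and of $G_\tau/(\text{monomial})$.

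On polynomials in $\log t$, the logarithm of the monodromy acts as $d/d\log t$. This operator is surjective, and its kernel consists of the constants. So the cohomology of this local system on $\mathbb G_m$ is $\mathbb Q(0)$ in degree zero, and its compactly supported cohomology is $\mathbb Q(0)$ in degree one. This has two consequences.

First, $G$ is a monomial times a unit near every boundary point of $X^\circ$. Hence $Rj_*\mathcal L=j_*\mathcal L$, and the restriction of this sheaf to $\omega$ is $\mathcal L_\omega$.

Second, pushing forward along $\pi$ gives
$$H^q(X^\circ,j_{\omega!}\mathcal L_\omega)=H^{q-r}(X_\tau\setminus Y,\,j_!\mathcal L_\tau), \tag{A.1}$$
where $X_\tau$ is the toric variety of $\tau$. Since $Y$ is ample, $X_\tau\setminus Y$ is affine. By Artin vanishing, (A.1) is zero for $q>\dim\omega$. For $q=\dim\omega$ it equals $H(G_\tau)$.

*Part 1.* Let $\mathcal Q=j_*\mathcal L/j_!\mathcal L$. The kernel of $H(G)\to O(G)$ is the image of $H^{d-1}(X^\circ,\mathcal Q)$. The sheaf $\mathcal Q$ contains $\bigoplus j_{\omega!}\mathcal L_\omega$, summed over the orbits of dimension $d-1$. The quotient is an iterated extension of such sheaves for smaller orbits, and by (A.1) it has no cohomology in degree $d-1$. So the kernel is spanned by the images of the groups $H(G_\tau)$ attached to the divisors. The maps are coboundaries, dual to taking the boundary of the positive cycle. They therefore preserve periods up to sign.

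*Part 2.* Exactly one divisor $\omega_0$ lies over the facet $\tau_0$. Replace $j_*\mathcal L$ by its subsheaf that vanishes on the closure of $\omega_0$. The boundary has normal crossings, so this subsheaf is the derived direct image of $j_!\mathcal L$ from $V$. The argument of part 1 now applies, with the orbits in the closure of $\omega_0$ omitted. The last assertion follows by restricting the coboundary to $V$.

*Part 3.* Let $\mathcal L_0\subset\mathcal L$ consist of the polynomials in logarithms of torus coordinates only. Then $\mathcal L$ is filtered with quotients $\mathcal L_0(-m)$, and $\mathcal L_0$ is filtered with quotients that are sums of $\mathbb Q(-m)$. In both filtrations $m\ge0$, and $m=0$ occurs only in the first step. Since $H^q(\mathbb T,\mathcal L_0)=0$ for $q>0$, we have
$$H^d(\mathbb T\setminus Y,\mathcal L_0)=H^{d+1}_Y(\mathbb T,\mathcal L_0).$$
Thus $O(G)$ is built from subquotients of the twists $H_Y^{d+1}(\mathbb T,\mathbb Q)(-m)$. The group
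$$H_Y^{d+1}(\mathbb T,\mathbb Q)=H^{BM}_{d-1}(Y\cap\mathbb T)(-d)$$
has weights at least $d+1$. So only the untwisted term contributes in weight $d+1$. That term is a quotient of $H^d(\mathbb T\setminus Y,\mathbb Q)$, because $H^{d+1}(\mathbb T)=0$. ∎

## References

[1] A. Goncharov, M. Spradlin, C. Vergu and A. Volovich, *Classical polylogarithms for amplitudes and Wilson loops*, arXiv:1006.5703.

[2] D. Gaiotto, J. Maldacena, A. Sever and P. Vieira, *Pulling the straps of polygons*, ar​Xiv:1102.0062.

[3] S. Caron-Huot, L. Dixon, A. McLeod and M. von Hippel, *Bootstrapping a five-loop amplitude using Steinmann relations*, arXiv:1609.00669.

[4] S. Abreu et al., *Two-loop integrals for planar five-point one-mass processes*, arXiv:2005.04195.

[5] S. He, Z. Li and Q. Yang, *Comments on all-loop constraints for scattering amplitudes and Feynman integrals*, arXiv:2108.07959.

[6] S. He, Z. Li, R. Ma, Z. Wu, Q. Yang and Y. Zhang, *A study of Feynman integrals with uniform transcendental weights and the symbology from dual conformal symmetry*, arXiv:2206.04609.

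[7] J. Henn et al., *Complete function space for planar two-loop six-particle scattering amplitudes*, arXiv:2501.01847.

[8] *All planar three-loop Feynman integrals for the production of two vector bosons at hadron colliders*, arXiv:2512.02999.

[9] *Notes on off-shell conformal integrals and correlation functions at five points*, arXiv:2512.21947.

[10] F. Brown, *Feynman amplitudes, coaction principle, and cosmic Galois group*, arXiv:1512.06409.

[11] R. Lee and A. Pomeransky, *Critical points and number of master integrals*, arXiv:1308.6676.

[12] M. Saito, *Mixed Hodge modules*, Publ. RIMS 26 (1990) 221.

[13] F. Brown, *Notes on motivic periods*, arXiv:1512.06410.

[14] L. Nilsson and M. Passare, *Mellin transforms of multivariate rational functions*, arXiv:1010.5060; E. Panzer, *On hyperlogarithms and Feynman integrals with divergences and many scales*, arXiv:1401.4361.

[15] U. Walther, *On Feynman graphs, matroids, and GKZ-systems*, arXiv:2206.05378.

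[16] U. Jannsen, *Mixed Motives and Algebraic K-Theory*, Lecture Notes in Mathematics 1400, Springer (1990).

[17] S. Bloch, H. Esnault and D. Kreimer, *On motives associated to graph polynomials*, arXiv:math/0510011.

[18] A. Goncharov, *Volumes of hyperbolic manifolds and mixed Tate motives*, J. Amer. Math. Soc. 12 (1999) 569.

[19] M. Spradlin and A. Volovich, *Symbols of one-loop integrals from mixed Tate motives*, arXiv:1105.2024.

[20] I. Gelfand, M. Kapranov and A. Zelevinsky, *Generalized Euler integrals and A-hypergeometric functions*, Adv. Math. 84 (1990) 255.

[21] S. Abreu, R. Britto, C. Duhr and E. Gardi, *Diagrammatic Hopf algebra of cut Feynman integrals: the one-loop case*, arXiv:1704.07931.

[22] F. Chavez and C. Duhr, *Three-mass triangle integrals and single-valued polylogarithms*, arXiv:1209.2722.

[23] F. Brown and C. Dupont, *Lauricella hypergeometric functions, unipotent fundamental groups of the punctured Riemann sphere, and their motivic coactions*, arXiv:1907.06603.
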